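\documentclass[11pt,a4paper,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,paralist}
\usepackage{hyperref}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\wcH}{{\widetilde\cH}}
\newcommand{\wq}{\tilde{\tau}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\inn}{\operatorname{int}_{\partial W}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tor}{\operatorname{Tor}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\begin{document}
\title{Units of the odometer and automorphisms of Toeplitz shifts}
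\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Dymek, Kasjan and Keller on automorphisms of Toeplitz shifts whose essential holes have an arithmetic structure. The only feature of this structure that we use is invariance under multiplication by units. The growth hypothesis of the original theorem is not needed, so its conclusions hold for every $\cB$-free Toeplitz shift, regular or not.
\end{abstract}

\section{Introduction}

\paragraph{Toeplitz subshifts}
Throughout, $\eta\in\{0,1\}^\Z$ is a Toeplitz sequence that is not periodic, and $X_\eta$ is its orbit closure under the shift $\sigma$. We fix a period structure $p_1\mid p_2\mid\dots$ of $\eta$. Thus every integer $s$ lies in a class $s+p_n\Z$ on which $\eta$ is constant, and the odometer $G=\varprojlim\Z/p_n\Z$ is the maximal equicontinuous factor of $X_\eta$ \cite{Williams,Downarowicz}. The integers $s$ for which $\eta$ is not constant on $s+p_n\Z$ form the set $\cH_n$ of \emph{holes} at level $n$. Following \cite{DKK}, we consider the \emph{essential holes}
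\[
\wcH_n=\{s\in\Z:\ (s+p_n\Z)\cap\cH_N\neq\emptyset\text{ for all }N\ge n\}
\]
and write $\wq_n$ for the minimal period of $\wcH_n$.

\paragraph{The centralizer}
The homeomorphisms of $X_\eta$ commuting with $\sigma$ form the \emph{centralizer} $\Aut_\sigma(X_\eta)$, which is called \emph{trivial} if it equals $\langle\sigma\rangle$. Each of them is given by a block code \cite{Hedlund}. Bu\l{}atek and Kwiatkowski \cite{BK} described the centralizer when the holes are separated, and Donoso, Durand, Maass and Petite \cite{DDMP} studied its structure for general Toeplitz shifts.

Dymek, Kasjan and Keller \cite{DKK} replaced the separation of holes by two arithmetic hypotheses. Write $\cM_R=\bigcup_{r\in R}r\Z$, and call $R\subseteq\N$ \emph{primitive} if none of its elements divides another one. The first hypothesis asks for primitive sets $A_n$ and sets $R_n(a)\subseteq\N$ with
\begin{equation}\tag{AS}\label{AS}
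\wcH_n=\bigcup_{a\in A_n}\left(a\Z\setminus\cM_{R_n(a)}\right),\qquad\text{no member of the union being empty.}
\end{equation}
The second one is a growth condition involving Euler's function $\varphi$:
\begin{equation}\label{eq:growth}
\lim_{n\to\infty}\ \sup_{a\in A_n}\ \sum_{a'\in A_n\setminus\{a\}}\frac1{\varphi\left(a'/\gcd(a,a')\right)}=0 .
\end{equation}
Their main result, \cite[Theorem~2.31]{DKK}, states that under \eqref{AS} and \eqref{eq:growth} the rotation of $G$ induced by an automorphism is congruent to a bounded integer modulo each $a\in A_n$, and deduces a criterion for triviality of the centralizer. The proof passes through two topological disjointness conditions, an analysis of the fibres over $G$ and Baire's theorem. The disjointness conditions are verified by estimates of logarithmic densities that rest on Behrend's inequality. We know of no other proof.

\paragraph{This paper's contributions to general Toeplitz shifts}
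In Theorem~\ref{theo:main} we obtain all assertions of \cite[Theorem~2.31]{DKK} from the single hypothesis of \emph{unit invariance},
\begin{equation}\tag{U}\label{U}
u\,\wcH_n\subseteq\wcH_n\quad\text{for all $n$ and all integers $u$ coprime to }p_n ,
\end{equation}
which follows from \eqref{AS}. Condition \eqref{eq:growth} is dropped, and the disjointness conditions and density estimates are replaced by one application of the pigeonhole principle at each prime. No result of \cite{DKK} is used.

\paragraph{The centralizer of $\cB$-free Toeplitz shifts}
If $\eta$ is the indicator function of $\Z\setminus\cM_\cB$, then $X_\eta$ is the \emph{$\cB$-free shift}. Mentzen \cite{Mentzen} showed that its centralizer is trivial for Erd\H{o}s sets $\cB$. The first result for $\cB$-free Toeplitz shifts is due to Dymek \cite{Dymek}. Further examples, with trivial and with non-trivial centralizers, were found in \cite{DKK}. For hereditary and admissible relatives of these shifts see \cite{DHK}.

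\paragraph{This paper's contributions to $\cB$-free Toeplitz shifts}
Condition \eqref{U} is almost immediate for $\cB$-free Toeplitz shifts, so Theorem~\ref{theo:main} applies to all of them. Example~\ref{ex:irregular} is an irregular one with trivial centralizer, for which \eqref{eq:growth} fails. As complements, we give short proofs of the description of the essential holes in \cite{DKK} and treat the two principal examples of that paper.

\paragraph{The formal setting}
\begin{compactitem}[ -]
\item $G$ is a compact \emph{ring}, and we regard $\Z$ as a dense subring. The coordinate of $h\in G$ in $\Z/p_n\Z$ is $h_n$, and $U_n(h)=h+p_nG=\{g\in G:g_n=h_n\}$. Statements such as $h_n\in\wcH_n$, or $a\mid h_n$ for a divisor $a$ of $p_n$, refer to any representative of $h_n$.
\item There is a continuous map $\pi\colon X_\eta\to G$ with $\pi\circ\sigma=\pi+1$ and $\pi^{-1}\{0\}=\{\eta\}$, see \cite{Williams,Downarowicz}.
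\item For an automorphism $F$ put $y_F=\pi(F\eta)$. Then $\pi\circ F=\pi+y_F$, since this holds on the orbit of $\eta$. If $y_F=0$, then $F\eta=\eta$. So $F\mapsto y_F$ is an injective homomorphism, and $y_\sigma=1$.
\item For $i=0,1$ let $O^i$ be the set of all $h\in G$ such that $\eta$ equals $i$ on the whole class $h_n$ for some $n$. The \emph{window} of \cite{BJL} is $W=\overline{O^1}$.
\end{compactitem}

\paragraph{Background and an outline of the paper}
If $F$ has radius $m$, then from any point of $\partial W$ one of the steps $k-y_F$, $|k|\le m$, leads back into $\partial W$. This is a known property of block codes, compare \cite{BK}, \cite[Proposition~12]{Kaya} and \cite{SS}. From \cite{DKK} we take the strategy of showing that consecutive steps use the same $k$. Our way of achieving this is to multiply by a unit close to $1$ before each step. The unit is chosen so that, up to an integer factor, the new point divides both the old point and the step. Two different values of $k$ would then produce a point of $\partial W$ dividing a non-zero integer, and there is no such point. The unit is built prime by prime, in the spirit of the Chinese remainder arguments familiar from the Erd\H{o}s case \cite{Mentzen}.

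Section~\ref{sec:abstract} contains the complete proof, and Section~\ref{sec:Bfree} the applications.

\section{The abstract Toeplitz case}\label{sec:abstract}

We fix an automorphism $F$ of $(X_\eta,\sigma)$, given by a block code $\{0,1\}^{[-m,m]}\to\{0,1\}$, and put
\[
\beta_k=y_F-k,\qquad V_k=\{h\in\partial W:\ h+\beta_k\in\partial W\},\qquad K=\{k\in\Z:\ \inn(V_k)\neq\emptyset\},
\]
where $\inn$ is the interior relative to $\partial W$. The sets $V_k$ and $K$ are those of \cite{DKK}. They depend on~$F$.

\subsection{The boundary of the window}

The facts in this subsection are standard \cite{BJL,DKK,SS}. We include their proofs.

\begin{lemma}\label{lemma:boundary}
\begin{compactenum}[a)]
\item $\partial W$ is non-empty and contains no integer.
\item $s\in\wcH_n$ if and only if $U_n(s)$ meets $\partial W$. In particular, $h\in\partial W$ as soon as $h_n\in\wcH_n$ for infinitely many $n$.
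\item $h\in\partial W$ if and only if two points of $\pi^{-1}\{h\}$ differ at position $0$.
\end{compactenum}
\end{lemma}

\begin{proof}
The sets $O^0$ and $O^1$ are open and disjoint, and each integer $s$ lies in $O^{\eta_s}$. A point $h$ lies in neither of them exactly when $h_n\in\cH_n$ for all $n$, that is, when $\eta$ takes both values on the integers in every neighbourhood of $h$. Hence these points form $\partial W$. By compactness there is such a point, because the $\cH_n$ are non-empty and decreasing. This proves a). For b) note that the compact sets $\{h\in U_n(s):h_N\in\cH_N\}$, $N\ge n$, decrease to $U_n(s)\cap\partial W$, and that $\partial W$ is closed. For c) note that $\pi^{-1}\{h\}$ consists of the limit points of the sequences $\sigma^{s_j}\eta$ with $s_j\to h$ in $G$.
\end{proof}

\begin{lemma}\label{lemma:step}
For each $h\in\partial W$ there is $k\in[-m,m]$ with $h-\beta_k\in\partial W$.
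\end{lemma}

\begin{proof}
Take two points of $\pi^{-1}\{h\}$ that differ at position $0$. Their preimages under $F$ lie in $\pi^{-1}\{h-y_F\}$ and differ at some position $k\in[-m,m]$. Apply $\sigma^k$ to them and use Lemma~\ref{lemma:boundary}c).
\end{proof}

\subsection{The unit invariance condition}

From now on $A_n$ denotes the set of elements of $\wcH_n\cap\N$ that are minimal with respect to divisibility. We have $\min A_n\to\infty$, because the sets $\cH_n$ decrease to $\emptyset$.

Suppose that \eqref{U} holds. Every integer $s$ is a unit multiple of $\gcd(s,p_n)$ in $\Z/p_n\Z$, so $s\in\wcH_n$ if and only if $\gcd(s,p_n)\in\wcH_n$. Hence $A_n$ consists of divisors of $p_n$, and $\wcH_n\subseteq\cM_{A_n}$. Moreover, by Lemma~\ref{lemma:boundary}b),
\begin{equation}\label{eq:units}
u\cdot\partial W\subseteq\partial W\quad\text{for every unit $u$ of }G.
\end{equation}

The next lemma shows that our setting includes that of \cite{DKK}. The sets in \eqref{AS} are allowed to be infinite.

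\begin{lemma}\label{lemma:AS}
Condition \eqref{AS} implies \eqref{U}, and the sets $A_n$ in \eqref{AS} are the ones just defined.
\end{lemma}

\begin{proof}
Let $A_n$ be as in \eqref{AS}. A non-empty set $a\Z\setminus\cM_R$ contains $a$. So $A_n\subseteq\wcH_n\subseteq\cM_{A_n}$, and primitivity gives the second claim.

It suffices to check \eqref{U} for primes $u\nmid p_n$. Choose $f\ge1$ with $u^f\equiv1\pmod{p_n}$. No $a\in A_n$ is divisible by $u^f$, since otherwise $a/u^f\in\wcH_n$. Let $s\in\wcH_n$. Then $su^{2f}\in\wcH_n$, say $su^{2f}\in a\Z\setminus\cM_{R_n(a)}$. Its divisor $su^{f+1}$ is still a multiple of $a$, so it lies in the same set. Hence $su\in\wcH_n$.
\end{proof}

\subsection{Divisibility in the odometer}

By the Chinese remainder theorem, $G=\prod_qG_q$, where $q$ runs over the primes and $G_q$ is either the ring of $q$-adic integers or $\Z/q^e\Z$ for some $e\ge0$. We write $h^{(q)}$ for the component of $h$ in $G_q$. Of any two elements of $G_q$, one divides the other. For $g,h\in G$ we write
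\[
g\preceq h\quad\text{if $g$ divides $ch$ in $G$ for some integer }c\ge1 .
\]
This relation is transitive, and for each $g$ the set $\{h:g\preceq h\}$ is an ideal.

\begin{lemma}\label{lemma:unique}
Assume \eqref{U}. If $g\in\partial W$, $g\preceq\beta_k$ and $g\preceq\beta_\ell$, then $k=\ell$.
\end{lemma}

\begin{proof}
We have $g\preceq k-\ell$. If $k\ne\ell$, then $g$ divides a non-zero integer $c$. So $g^{(q)}$ is a unit for $q\nmid c$, and a unit times a power of $q$ for the finitely many $q\mid c$. Thus $g$ is a unit times an integer. By \eqref{eq:units} this integer lies in $\partial W$, contrary to Lemma~\ref{lemma:boundary}a).
\end{proof}

\begin{lemma}\label{lemma:perturb}
Let $h\in G$, $n\in\N$, and let $B\subset G$ be finite. There is a unit $u\in U_n(1)$ such that
\[
uh+\beta\preceq h\quad\text{and}\quad uh+\beta\preceq\beta\qquad\text{for all }\beta\in B.
\]
\end{lemma}

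\begin{proof}
Let $r=|B|$ and $Q=(r+1)!\,p_n$. Fix a prime $q$. As candidates for $u^{(q)}$ take the integers
\[
1,\ 1+Q,\ \dots,\ 1+rQ\quad\text{if }q\mid Q,\qquad\qquad 1,\ 2,\ \dots,\ r+1\quad\text{if }q\nmid Q.
\]
They are units of $G_q$, they lie in $1+p_nG_q$, and the difference of any two of them divides $Q^2$.

Let $\beta\in B$ and let $v\ne v'$ be candidates. In $G_q$, one of $vh+\beta$ and $v'h+\beta$ divides the other. It therefore divides $(v-v')h$, and hence $Q^2h$. So for each $\beta$ there is at most one candidate $v$ for which $vh+\beta$ fails to divide $Q^2h$ in $G_q$. One of the $r+1$ candidates thus works for all $\beta\in B$, and we take it as $u^{(q)}$.

Now $uh+\beta$ divides $Q^2h$ in $G$, and so it also divides $Q^2\beta=Q^2(uh+\beta)-uQ^2h$.
\end{proof}

\subsection{Consequences of unit invariance}

\begin{proposition}\label{prop:key}
Assume \eqref{U}. For each $h\in\partial W$ there is $k\in[-m,m]$ such that
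\begin{compactenum}[a)]
\item $h+\beta_kG\subseteq\partial W$, and
\item $h\notin\inn(V_\ell)$ for all integers $\ell\neq k$.
\end{compactenum}
\end{proposition}

\begin{proof}
Fix $n$ and put $g(0)=h$. Given $g(i)\in\partial W$, let $u\in U_n(1)$ be the unit which Lemma~\ref{lemma:perturb} provides for $g(i)$ and $B=\{-\beta_j:|j|\le m\}$. By \eqref{eq:units} and Lemma~\ref{lemma:step} there is $k_i\in[-m,m]$ with
\[
g(i+1):=u\,g(i)-\beta_{k_i}\in\partial W .
\]
By the choice of $u$ we have $g(i+1)\preceq g(i)$ and $g(i+1)\preceq\beta_{k_i}$. Put $k=k_0$. Transitivity gives $g(i+1)\preceq g(1)\preceq\beta_k$, so $k_i=k$ for all $i$ by Lemma~\ref{lemma:unique}. Therefore $g(i)\in U_n(h-i\beta_k)$ for all $i\ge0$. As $-i$ runs through all residues modulo $p_n$, it follows that
\begin{equation}\label{eq:level-a}
(h+t\beta_k)_n\in\wcH_n\quad\text{for all }t\in G.
\end{equation}

We claim also that
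\begin{equation}\label{eq:level-b}
U_n(h)\cap\partial W\subseteq V_\ell\quad\Longrightarrow\quad\ell=k .
\end{equation}
Indeed, the point $g=g(p_n)$ lies in $U_n(h)\cap\partial W$ and satisfies $g\preceq\beta_k$. Take the unit $u\in U_n(1)$ from Lemma~\ref{lemma:perturb} for $g$ and $B=\{\beta_\ell\}$. Then $ug\in U_n(h)\cap\partial W\subseteq V_\ell$, so $g'=ug+\beta_\ell\in\partial W$. Since $g'\preceq g\preceq\beta_k$ and $g'\preceq\beta_\ell$, Lemma~\ref{lemma:unique} gives $\ell=k$.

Some value of $k\in[-m,m]$ occurs for infinitely many $n$. For this value, \eqref{eq:level-a} and Lemma~\ref{lemma:boundary}b) yield a), and \eqref{eq:level-b} yields b).
\end{proof}

\begin{theorem}\label{theo:main}
Assume \eqref{U}, which holds in particular under \eqref{AS}. Let $F$ be an automorphism of $(X_\eta,\sigma)$ given by a block code $\{0,1\}^{[-m,m]}\to\{0,1\}$. Then $\emptyset\neq K\subseteq[-m,m]$, and the following hold.
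\begin{compactenum}[a)]
\item For all $n$ and $k\in K$ there is $a\in A_n$ with $a\mid(y_F)_n-k$.
\item For all $n$ and $a\in A_n$ there is $k\in K$ with $a\mid(y_F)_n-k$. For $a>2m$ there is only one such $k$, denoted by $\kappa_n(a)$.
\item Let $\min A_n>2m$, and let $\cG_n$ be the graph on $A_n$ in which $a$ and $a'$ are adjacent if $\gcd(a,a')>2m$. Then $\kappa_n$ is constant on each connected component of $\cG_n$. If $\cG_n$ is connected, then $|K|=1$.
\item If $K=\{k\}$, then $\partial W+(y_F-k)\subseteq\partial W$, and $\wq_n\mid(y_F)_n-k$ for all $n$.
\item If $K=\{k\}$ and $\wq_n=p_n$ for infinitely many $n$, then $F=\sigma^k$. So the centralizer is trivial if $\wq_n=p_n$ for infinitely many $n$ and $|K|=1$ for each $F$.
\end{compactenum}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:key}a), the finitely many closed sets $V_k$, $|k|\le m$, cover $\partial W$. Their relative boundaries are nowhere dense in $\partial W$, so
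\begin{equation}\label{eq:dense}
\bigcup_{k\in K}\inn(V_k)\quad\text{is dense in }\partial W .
\end{equation}
In particular $K\neq\emptyset$.

Let $k\in K$ and $h\in\inn(V_k)$. By part b) of Proposition~\ref{prop:key}, the integer which that proposition assigns to $h$ is $k$. Thus $|k|\le m$ and $h+\beta_kG\subseteq\partial W$. Define $t\in G$ by $t^{(q)}=0$ if $h$ divides $\beta_k$ in $G_q$, and $t^{(q)}=1$ otherwise. In the second case $h+\beta_k$ is a unit multiple of $\beta_k$ in $G_q$. So $g=h+t\beta_k\in\partial W$ divides both $h$ and $\beta_k$. As $g_n\in\wcH_n\subseteq\cM_{A_n}$, we conclude that for each $n$
\begin{equation}\label{eq:common}
\text{some $a'\in A_n$ divides both $h_n$ and }(y_F)_n-k .
\end{equation}

a) This is contained in \eqref{eq:common}.

b) As $a\in\wcH_n$, the open set $U_n(a)$ meets $\partial W$. By \eqref{eq:dense} it contains a point $h\in\inn(V_k)$ for some $k\in K$. The number $a'$ in \eqref{eq:common} then divides $a$, so it equals $a$. If $k'\in K$ is a second solution, then $a\mid k-k'$ and $|k-k'|\le2m$, whence $k=k'$ for $a>2m$.

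c) The difference $\kappa_n(a)-\kappa_n(a')$ is divisible by $\gcd(a,a')$ and has modulus at most $2m$. So it vanishes for adjacent $a,a'$. By a), the map $\kappa_n\colon A_n\to K$ is onto.

d) By \eqref{eq:dense} the closed set $V_k$ equals $\partial W$, which is the first claim. By Lemma~\ref{lemma:boundary}b), translation by $(y_F)_n-k$ maps the finite set $\wcH_n\bmod p_n$ into itself, hence onto itself. So $(y_F)_n-k$ is a multiple of $\wq_n$.

e) By d), $y_F=k$.
\end{proof}

The case of bounded quotients $p_n/\wq_n$, treated in \cite[Theorem~2.8]{DKK}, follows in the same way. The observation that torsion is cyclic goes back to \cite{DDMP}.

\begin{corollary}\label{coro:torsion}
Suppose that each automorphism $F$ satisfies $\partial W+(y_F-k_F)\subseteq\partial W$ for some $k_F\in\Z$, and that $M=\liminf_np_n/\wq_n<\infty$. Then $\Aut_\sigma(X_\eta)=\langle\sigma\rangle\oplus\Tor$, where the torsion subgroup $\Tor$ is cyclic of order dividing $M$.
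\end{corollary}

\begin{proof}
As in d) above, $\wq_n\mid(y_F)_n-k_F$ for all $n$. This step does not use \eqref{U}. Since $p_n=M\wq_n$ infinitely often, $y_F-k_F$ lies in $C=\{g\in G:Mg=0\}$. The decomposition $G=\prod_qG_q$ shows that $C$ is cyclic of order dividing $M$. So $F\mapsto y_F$ identifies the centralizer with a group between $\Z$ and $\Z\oplus C$.
\end{proof}

\section{The $\cB$-free case}\label{sec:Bfree}

Let $\cB\subseteq\N$ be primitive, and suppose that the indicator function $\eta$ of $\Z\setminus\cM_\cB$ is a non-periodic Toeplitz sequence. For finite sets $S_n\nearrow\cB$, the numbers $p_n=\lcm(S_n)$ form a period structure in the sense of the introduction \cite[Theorem~B]{KKL}.

\subsection{Sets of holes}

Let $L$ be the set of accumulation points of $\cB$ in $G$. Let $\cA_n^\infty$ be the set of numbers that equal $\gcd(b,p_n)$ for infinitely many $b\in\cB$. By compactness, $\cA_n^\infty=\{\gcd(\lambda_n,p_n):\lambda\in L\}$. For $E\subseteq G$ write $EG=\bigcup_{e\in E}eG$. Part a) below suffices to apply Theorem~\ref{theo:main}, and part c) is the formula of \cite[Theorem~3.17]{DKK}.

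\begin{proposition}\label{prop:Bfree}
\begin{compactenum}[a)]
\item Condition \eqref{U} holds.
\item $W=G\setminus\cB G$ and $\partial W=LG\cap W$. The set $A_n$ consists of the elements of $\cA_n^\infty$ that are minimal with respect to divisibility.
\item There are finite primitive sets $R_n(a)$ with $a\notin\cM_{R_n(a)}$ and $\wcH_n=\bigcup_{a\in\cA_n^\infty}\left(a\Z\setminus\cM_{R_n(a)}\right)$.
\end{compactenum}
\end{proposition}

\begin{proof}
a) The sequence $\eta$ equals $1$ on $s+p_n\Z$ exactly when none of the numbers $\gcd(b,p_n)$, $b\in\cB$, divides $s$. Hence multiplication by a unit of $G$ preserves $O^1$. Being a homeomorphism, it also preserves $W$ and $\partial W$. Every unit of $\Z/p_n\Z$ lifts to a unit of $G$, so Lemma~\ref{lemma:boundary}b) gives \eqref{U}.

b) Clearly $\cB G\subseteq O^0\subseteq G\setminus W$. Conversely, let $U_n(h)\cap W=\emptyset$. Multiplying by a unit, we see that $d=\gcd(h_n,p_n)\notin W$. So $\eta_d=0$ and $h\in dG\subseteq\cB G$. By compactness the closure of $\cB G$ is $(\cB\cup L)G$, which gives the formula for $\partial W$. For $b\in\cB$, the open set $bG$ contains no other element of $\cB$ and hence no point of $L$. Thus $L\subseteq\partial W\subseteq LG$, and so $\cA_n^\infty\subseteq\wcH_n\subseteq\cM_{\cA_n^\infty}$.

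c) Let $R_n(a)$ consist of the minimal elements of $\{d\in\N:a\mid d\mid p_n,\ d\notin\wcH_n\}$. Then $a\in a\Z\setminus\cM_{R_n(a)}\subseteq\wcH_n$, because membership of $s$ in $\wcH_n$ depends only on $\gcd(s,p_n)$. Conversely, let $s\in\wcH_n$. Choose $h\in U_n(s)\cap\partial W$ and a divisor $\lambda\in L$ of $h$. Then $a=\gcd(\lambda_n,p_n)$ divides $s$. Suppose that some $d\in R_n(a)$ divides $s$. The componentwise least common multiple $g$ of $\lambda$ and $d$ then divides $h$, so $g\in LG\cap W=\partial W$. But $\gcd(g_n,p_n)=d\notin\wcH_n$, a contradiction.
\end{proof}

\subsection{Trivial centralizer}

Irregular $\cB$-free Toeplitz sequences were constructed in \cite{KKL}. Here is one whose centralizer can be read off from Theorem~\ref{theo:main}.

\begin{example}\label{ex:irregular}
Choose distinct primes $c_i$ with $\sum_i1/c_i<\infty$, and pairwise disjoint finite sets $P_i$ of other primes with $\prod_{q\in P_i}(1-1/q)<2^{-i}$. Let
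\[
\cB=\{q_1\cdots q_i\,c_i:\ i\ge1,\ q_1\in P_1,\dots,q_i\in P_i\},
\]
and let $S_n$ consist of the elements with $i\le n$. By the Chinese remainder theorem,
\[
\cH_n=\wcH_n=\bigcap_{i\le n}\left(\cM_{P_i}\setminus c_i\Z\right).
\]
These sets decrease to $\emptyset$, while their densities stay above $\prod_i(1-2^{-i})(1-1/c_i)>0$. So $\eta$ is an irregular Toeplitz sequence.

We have $A_n=\{q_1\cdots q_n:q_i\in P_i\}$. Two elements that differ in a single factor have a common divisor of size at least $2^{n-1}$. Hence, for each $m$, the graph $\cG_n$ is connected when $n$ is large. Further, $p_n$ is square-free and membership in $\wcH_n$ depends on the residue modulo each of its prime factors, so $\wq_n=p_n$. By Theorem~\ref{theo:main}c) and e), the centralizer is trivial. Condition \eqref{eq:growth} fails, as one sees from elements of $A_n$ that differ only in the factor $q_1$.
\end{example}

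In the next example, which is \cite[Example~3.21]{DKK}, the graph $\cG_n$ is not connected. Proposition~\ref{prop:key} still shows that the centralizer is trivial.

\begin{example}
Let $\cB=\{2^ic_i,\,3^id_i:i\ge1\}$, where $c_i,d_i>1$ are coprime to $6$ and the products $c_id_i$ are pairwise coprime. By Proposition~\ref{prop:Bfree}b), $\partial W=\{h\in W:h^{(2)}=0\text{ or }h^{(3)}=0\}$.

Let $h\in W$ satisfy $h^{(2)}=0\neq h^{(3)}$, and take $k$ with $h+\beta_kG\subseteq\partial W$. Adding to $h$ only the $2$-component of $\beta_k$, we see that this component vanishes. So $k=k_2:=y_F^{(2)}$ does not depend on $h$. Let $e$ be minimal in $\{c_i,3^id_i:i\ge1\}$ with respect to divisibility. If $t=\gcd(e,\beta_{k_2})$ were a proper divisor of $e$, we could take $h^{(q)}=t$ for all $q\neq2$. Then $h+\beta_{k_2}\Z$ would contain a multiple of $e$ with vanishing $2$-component, and such a point is not in $W$. Hence $e\mid\beta_{k_2}$.

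Thus $c_i\mid\beta_{k_2}$ for all $i$, and $3^id_i\mid\beta_{k_2}$ unless $c_i\mid d_i$. By symmetry, $k_3:=y_F^{(3)}$ is an integer and $d_i\mid\beta_{k_3}$. So, for every $i$, one of $3^i$ and $c_i$ divides $k_2-k_3$, which forces $k_2=k_3$. Now $\beta_{k_2}$ is divisible by all $2^i,3^i,c_i,d_i$. It is therefore $0$, and $F=\sigma^{k_2}$.
\end{example}

\subsection{Non-trivial centralizer}

The torsion allowed by Corollary~\ref{coro:torsion} does occur. The following sets are those of \cite[Section~3.4]{DKK}, and only the verification is different.

\begin{example}
Let $\cB=\{2^ic_i:i\ge1\}\cup\{2^{i-1}c_i^2:1\le i<N\}$, where $N\le\infty$ and the $c_i>1$ are odd and pairwise coprime. Fix $i<N$ and put $c=c_i$. We construct an automorphism of order $c$. For $N=\infty$ these orders are unbounded.

Write $G=\Z/c^2\Z\times G'$ and let $y=(c,0)$. This element has order $c$ and lies in $bG$ for all $b\in\cB$ except $2^{i-1}c^2$. Hence the symmetric difference $Z=W\triangle(W-y)$ is contained in the clopen set $C=2^{i-1}cG\setminus2^icG$, and $C+y=C$. As $C$ is disjoint from $2^iG$, it meets only finitely many of the sets $bG$. So $W\cap C$ is clopen, and so is $Z$. Therefore
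\[
(Fx)_s=x_s+\mathbf 1_Z(\pi(x)+s)\pmod 2
\]
defines a continuous map on $X_\eta$ that commutes with $\sigma$. The function $\mathbf 1_W(\,\cdot+y)=\mathbf 1_W+\mathbf 1_Z\pmod 2$ is continuous at each integer $s$, where it takes the value $(F\eta)_s$. So $\sigma^{t_j}\eta\to F\eta$ for integers $t_j\to y$. Thus $F\eta\in X_\eta$ and $\pi(F\eta)=y$. It follows that $F(X_\eta)\subseteq X_\eta$ and $\pi\circ F^j=\pi+jy$, so $F^j$ is the identity exactly when $c\mid j$.
\end{example}

\end{document}
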